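\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=25mm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}

\title{\textbf{The Price of Hope:\\ Persuading a Wishful Thinker in General Environments}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to persuade a privately informed wishful thinker, allowing for any compact state space, any finite set of actions and non-linear payoffs. As wishfulness or stakes grow, persuasion becomes a screening problem, solved separately in each state, in which the log-improbability of a state is the price of hoping for it. For a generic distribution of payoffs, every optimal policy converges to full disclosure, and the sender's gain over full disclosure comes from vanishingly rare errors. With finitely many states we compute the frequency of these errors and show that only understatements survive at a polynomial rate. For a family of payoff distributions, we also solve the problem exactly at every degree of wishfulness and every prior.
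\end{abstract}

\section{Introduction}

A Bayesian pays little attention to a remote possibility. To change his behavior, a persuader must make favorable states likely, and she does so by often reporting bad states as good. A wishful thinker can instead build his plans on a remote possibility, provided that he likes it enough. It may then be sufficient not to rule that possibility out.

In this paper we ask what this implies for information design. We build on Augias and Barreto (2020), who study a receiver who forms beliefs as in Caplin and Leahy (2019). With two states, two actions and linear payoffs, they show that uncertainty about what the receiver hopes for turns the optimal policy from upper-censorship into lower-censorship once he is wishful enough. They suggest that this reversal does not depend on their payoffs. The obstacle to a general theory is that wishful thinking makes the persuasion problem non-linear, with private information of many dimensions.

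Our main results characterize optimal persuasion of a very wishful receiver without these restrictions. Theorem~\ref{thm:reveal} shows that every optimal policy \emph{converges to full disclosure}. This holds for a generic distribution of payoffs on any compact state space, and in all the monotone environments defined below. It holds although the sender's preferences do not depend on the state, and although her payoff typically stays bounded away from what full disclosure would give her. Theorem~\ref{thm:reverse} describes the remaining errors when states are finite. With wishfulness $\rho$, the sender reports good states as bad with probability at most of order $1/\rho$, and we give the constant. She reports bad states as good with exponentially small probability. This is the general form of the reversal. Censorship itself does not generalize (Corollary~\ref{cor:linear}).

To prove these results, we first show that \emph{improbability acts as money}. A state of posterior probability $e^{-\rho x}$ costs about $x$ to believe in. A posterior is therefore a price list, from which each type of receiver buys a hope. Theorem~\ref{thm:screen} shows that Bayes plausibility reduces in the limit to one restriction, namely that \emph{the true state is free}. The constraint that links the states disappears, and the sender solves one screening problem per state.

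These three theorems are asymptotic in $\rho$. Theorem~\ref{thm:exact} complements them with an exact solution, valid for every $\rho$, every prior and any finite number of states, in a parametric family that includes logit shocks. There, every inconclusive message pools \emph{one} bad state with \emph{all} the states above a threshold.

\paragraph{Related literature.}
We use the framework of Kamenica and Gentzkow (2011), which de Clippel and Zhang (2022) extend to non-Bayesian receivers. The closest paper is Augias and Barreto (2020), from which we take the question and the model of the receiver. Gitmez and Molavi (2022) show, with two states, that a more diverse audience obtains more information. Their receivers have heterogeneous priors, as in Alonso and C\^amara (2016). Dominiak, Kovach and Tserenjigmid (2023) show that distorting likelihoods changes which states are revealed to a receiver with known preferences. Feng, Ho, Tang and Wei (2026) study censorship under quantal response.

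Our work also relates to persuasion of privately informed receivers, which has mostly been solved under linearity or one-dimensional orderings (Kolotilin et al., 2017; Guo and Shmaya, 2019; Kolotilin, Mylovanov and Zapechelnyuk, 2022; Candogan and Strack, 2023). Kolotilin, Corrao and Wolitzky (2025) treat non-linear problems with a one-dimensional state and action, and Dworczak and Kolotilin (2024) give a general duality theory. A wishful receiver acts as a Bayesian with exponentiated payoffs. Our results therefore also apply to non-linear Bayesian problems in which privately known stakes vary over many orders of magnitude.

Methodologically, we rely on large deviations. Our price lists are rate functions, and Lemma~\ref{lem:rep} is essentially the inverse Varadhan lemma of Bryc (1990). The limit problem is one of screening with transfers (Rochet, 1987), in which the transfers are burnt (Hartline and Roughgarden, 2008). The shocks in Theorem~\ref{thm:exact} are the variance components of Cardell (1997).

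\section{Model}

\subsection{Setting}

\paragraph{States, actions and payoffs.}
The state $\omega$ lies in a compact metric space $(\Omega,d)$. A sender (she) and a receiver (he) share a full-support prior $\mu_0$. The receiver takes an action $a$ in a finite set $A$. The sender obtains $v(a)$, where $v$ is not constant, and the receiver obtains
\[
u(a,\omega)+\xi_a .
\]
He privately knows $(u,\xi)$. The function $u$ is drawn from a Borel distribution $\tau$ on the space $C(A\times\Omega)$ of continuous functions. The taste shock $\xi\in\R^A$ is independent of $u$. Its density $f$ is positive and continuously differentiable, with an integrable gradient. Gaussian and logit shocks of any scale qualify.

\paragraph{Receiver's beliefs and behavior.}
Given the Bayesian posterior $\mu$, the receiver chooses an action and a subjective belief to solve
\[
\max_{a\in A}\ \max_{\eta\in\Delta(\Omega)}\ \int u(a,\omega)\,\eta(\dd\omega)+\xi_a-\frac1\rho\,\mathrm{KL}(\eta\,\|\,\mu).
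\]
Here $\mathrm{KL}$ is the Kullback--Leibler divergence and $\rho>0$ is his \emph{wishfulness}. Raising $\rho$ is the same as scaling up his payoffs. If the actions have values $L\in\R^A$ before taste shocks, the sender expects
\[
\Psi(L)=\E\Big[v\big(\arg\max_a\,\{L_a+\xi_a\}\big)\Big].
\]

\paragraph{Information design problem.}
A \emph{policy} is a distribution $\pi$ of posteriors with mean $\mu_0$. Let $V(\mu,\rho)$ be the sender's expected payoff at posterior $\mu$. Her value is
\[
V^*(\rho)=\sup_\pi\int V(\mu,\rho)\,\pi(\dd\mu).
\]
All limits are taken along arbitrary sequences $\rho\to\infty$. Policies $\pi_\rho$ are \emph{asymptotically optimal} if their payoff is $V^*(\rho)-o(1)$. They \emph{converge to full disclosure} if
\[
\iiint d(\omega,\omega')\,\mu(\dd\omega)\,\mu(\dd\omega')\,\pi_\rho(\dd\mu)\to0 .
\]

\subsection{Discussion of the distortion cost}

Our characterization uses the Kullback--Leibler cost. The fact that the sender needs to hide very little does not. Consider the divergences $\sum_j\mu_j\,\phi(\eta_j/\mu_j)$ studied by Burgh and Melo (2023). Here $\phi\colon[0,\infty)\to[0,\infty)$ is continuous and convex, $\phi(1)=0$, and terms with $\mu_j=0$ are defined as limits.

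\begin{proposition}\label{prop:phi}
Let $\Omega$ be finite and replace $\mathrm{KL}$ by any such divergence. For every $\varepsilon>0$ and all large $\rho$, there is an $\varepsilon$-optimal policy under which each posterior puts probability at least $1-\varepsilon$ on a single state.
\end{proposition}
\begin{proof} See Appendix~\ref{app:phi}. \end{proof}

\section{Optimal persuasion as the pricing of hope}

\subsection{Posteriors as price lists}

For $h\in C(\Omega)$, let
\[
\Lambda_{\mu,\rho}(h)=\frac1\rho\ln\int e^{\rho h}\,\dd\mu .
\]
This number equals $\max_\eta\{\int h\,\dd\eta-\mathrm{KL}(\eta\|\mu)/\rho\}$ (Dupuis and Ellis, 1997, Proposition 1.4.2). Hence, as in Caplin and Leahy (2019), the receiver maximizes $\Lambda_{\mu,\rho}(u(a,\cdot))+\xi_a$.

Call $\Lambda\colon C(\Omega)\to\R$ a \emph{valuation} if it is nondecreasing, $\Lambda(0)=0$, and $\Lambda(h+c)=\Lambda(h)+c$ for constants $c$. Valuations are $1$-Lipschitz and $C(\Omega)$ is separable, so the set $\cL$ of valuations is compact and metrizable under pointwise convergence. The function
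\[
W(\Lambda)=\int\Psi\Big(\big(\Lambda(u(a,\cdot))\big)_{a\in A}\Big)\,\tau(\dd u)
\]
is continuous on $\cL$, and $V(\mu,\rho)=W(\Lambda_{\mu,\rho})$. In particular, $V$ is continuous in $\mu$ and optimal policies exist.

\begin{definition}[Price list]
A \emph{price list} is a lower semicontinuous function $x\colon\Omega\to[0,\infty]$ with $\min x=0$. Its valuation is $\Lambda_x(h)=\max_\omega\{h(\omega)-x(\omega)\}$. A state $\omega$ is \emph{free} if $x(\omega)=0$.
\end{definition}

Facing a price list, the receiver picks an action $a$ and a state $\omega'$ to hope for, so as to maximize $u(a,\omega')+\xi_a-x(\omega')$. We write $h\vee g$ for the pointwise maximum.

\begin{lemma}\label{lem:rep}
Every price list satisfies $x(\omega)=\sup_h\{h(\omega)-\Lambda_x(h)\}$. A valuation comes from a price list if and only if $\Lambda(h\vee g)=\Lambda(h)\vee\Lambda(g)$ for all $h,g$.
\end{lemma}
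\begin{proof} See Appendix~\ref{app:prelim}. \end{proof}

We can thus identify the price lists with a closed set $\cX\subset\cL$ and write $W(x)$ for $W(\Lambda_x)$. A state $\omega$ is free exactly when $h(\omega)\le\Lambda_x(h)$ for all $h$. So the set
\[
\Gamma=\{(\omega,x)\in\Omega\times\cX: x(\omega)=0\}
\]
is compact.

\subsection{The sender's problem in the limit}

The \emph{screening problem in state $\omega$} is
\begin{equation}\label{eq:w}
w(\omega)=\max\{W(x): x\in\cX,\ x(\omega)=0\}.
\end{equation}
Let $X(\omega)$ be its set of solutions. Neither object depends on the prior. Let $Q_{\pi,\rho}$ be the joint distribution of the true state and the valuation $\Lambda_{\mu,\rho}$ under policy $\pi$.

\begin{theorem}[Persuasion as screening]\label{thm:screen}
Let $\rho\to\infty$.
\begin{enumerate}[(i)]
\item A distribution $Q$ on $\Omega\times\cL$ is the weak limit of $Q_{\pi_\rho,\rho}$ for some policies $\pi_\rho$ if and only if its first marginal is $\mu_0$ and $Q(\Gamma)=1$.
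\item The value $V^*(\rho)$ converges to $\int w\,\dd\mu_0$. If the policies $\pi_\rho$ are asymptotically optimal, every limit point of $Q_{\pi_\rho,\rho}$ is concentrated on $\{(\omega,x):x\in X(\omega)\}$.
\end{enumerate}
\end{theorem}
\begin{proof} See Appendix~\ref{app:screen}. \end{proof}

The true state must be free because exponentially unlikely events almost never occur. Nothing else is required, because prices are set by probabilities that are too small to strain Bayes plausibility. Even a state of probability $1/\rho$ costs only $(\ln\rho)/\rho$.

A single public signal therefore sorts the receiver's types as a mechanism with transfers would. Bayes' rule survives as one incentive constraint: a fictitious type with nothing at stake must be willing to pick the truth.

\subsection{Implications for the linear model}

In Augias and Barreto (2020), $A=\{0,1\}$, $v(a)=a$, and the receiver's payoff is $a(\omega-\theta)+\gamma\theta(1-\omega)$. The type $\theta\in[0,1]$ has a continuous and strictly increasing distribution function $F$. Independently, $\gamma=1$ with probability $p$, and $\gamma=0$ otherwise. There is no shock $\xi$, but Theorem~\ref{thm:screen} still applies. They take $\Omega=\{0,1\}$. We allow any closed $\Omega\subset[0,1]$ that contains $1$.

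\begin{corollary}\label{cor:linear}
In the linear model, it is optimal in \eqref{eq:w} to make $\omega$ and $1$ free and to rule out all other states, and
\[
V^*(\rho)\to 1-p+p\int F\Big(\frac1{2-\omega}\Big)\,\mu_0(\dd\omega).
\]
If $p>0$, all asymptotically optimal policies converge to full disclosure. If moreover $\Omega=[0,1]$ and $\mu_0$ is atomless, policies that pool an interval and reveal the other states are not asymptotically optimal.
\end{corollary}
\begin{proof} See Appendix~\ref{app:linear}. \end{proof}

Exact full disclosure yields only $\int F\,\dd\mu_0$. With uniform $F$ and $\mu_0$ and $p=1$, vanishingly rare errors raise the sender's payoff from $1/2$ to $\ln2$.

\subsection{Main results}

Let $\cT$ be the set of distributions $\tau$ such that, for each price list $x$ and action $a$, the function $u(a,\cdot)-x$ has a unique maximizer for $\tau$-almost every $u$. In words, hopes are dispersed enough that ties between them have probability zero. An arbitrarily small random change in the receiver's stakes ensures this (Lemma~\ref{lem:noise}). The set $\cT$ is closed in total variation, so it is a complete metric space for that distance.

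\begin{definition}[Separation]
The distribution $\tau$ is \emph{separating} if the sets $X(\omega)$ are pairwise disjoint for $\omega$ in some set of prior probability one.
\end{definition}

\begin{definition}[Monotone environment]
The environment is \emph{monotone} if $\Omega,A\subset\R$, $v$ is strictly increasing, and $u(a,\omega)=\bar u(a,\omega)+\zeta\omega$. Here $\bar u$ is a fixed continuous function with strictly increasing differences, and $\zeta$ is atomless with support $\R$.
\end{definition}

The term $\zeta\omega$ has no effect on a Bayesian. For a wishful thinker, it determines the direction in which he hopes.

\begin{theorem}[Revelation]\label{thm:reveal}
\leavevmode
\begin{enumerate}[(i)]
\item If $\tau$ is separating, all asymptotically optimal policies converge to full disclosure.
\item The separating distributions contain a dense $G_\delta$ subset of $\cT$. If $\Omega$ is finite, they are open and dense in $\cT$.
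\item In every monotone environment, $\tau$ belongs to $\cT$ and is separating. Each $x\in X(\omega)$ is infinite at all states below $\omega$. For $\omega<\max\Omega$, the value $w(\omega)$ strictly exceeds the payoff from revealing $\omega$.
\end{enumerate}
\end{theorem}
\begin{proof} See Appendix~\ref{app:reveal}. \end{proof}

To see the intuition, note that two states can stay pooled only if one price list is optimal for both. In either state the sender may raise the price of the other. Her marginal gain from changing their relative price must then be zero exactly where both are free, which is a coincidence.

We now turn to the errors that remain. Let $\Omega=\{1,\dots,n\}$ and $\tau\in\cT$. We show in Appendix~\ref{app:reverse} that $W$ then has continuous partial derivatives, and we write
\[
m_j(x)=-\frac{\partial W}{\partial x_j}(x)
\]
for the marginal value of making state $j$ cheaper. Say that a posterior \emph{announces} its most likely state. For each $\rho$, fix any optimal policy, and let $\sigma_\rho(k\,|\,j)$ be the probability that it announces $k$ in state $j$.

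\begin{theorem}[Reversal]\label{thm:reverse}
Let $\Omega$ be finite, let $\tau\in\cT$ be separating, and let $j\ne k$.
\begin{enumerate}[(i)]
\item \emph{Overstatements.} If $w(j)\le w(k)$, then $\sigma_\rho(k\,|\,j)\le e^{-c\rho}$ for some $c>0$ and all large $\rho$.
\item \emph{Understatements.} If $w(j)>w(k)$, then $\rho\,\sigma_\rho(k\,|\,j)$ is bounded, and its limit points lie between the minimum and the maximum over $x\in X(k)$ of
\[
\frac{\mu_0(k)}{\mu_0(j)}\cdot\frac{m_j(x)}{w(j)-w(k)} .
\]
\item \emph{Value.} With $\kappa(k)=\min_{x\in X(k)}\sum_{i\ne k}m_i(x)\ge0$,
\[
V^*(\rho)=\sum_k\mu_0(k)\Big(w(k)-\kappa(k)\frac{\ln\rho}{\rho}\Big)+o\Big(\frac{\ln\rho}{\rho}\Big).
\]
\item \emph{Monotone environments.} Number the states in increasing order. If $j<k$, then $\sigma_\rho(k\,|\,j)=o(e^{-C\rho})$ for every $C$. If $k<n$, then $\sigma_\rho(k\,|\,n)$ is of exact order $1/\rho$.
\end{enumerate}
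\end{theorem}
\begin{proof} See Appendix~\ref{app:reverse}. \end{proof}

When she announces $k$, the sender would like to subsidize any hope $j$ with $m_j>0$. The best she can do is to announce $k$ sometimes in state $j$. Each unit of posterior probability $\mu_j$ costs her $w(j)-w(k)$ and brings $m_j/(\rho\mu_j)$. Equating the two gives (ii).

Consider the monotone environment with $A=\{0,1\}$, $\bar u(a,\omega)=a\omega$ and a log-concave density of $\xi_0-\xi_1$. A Bayesian receiver is optimally persuaded by upper-censorship (Kolotilin, Mylovanov and Zapechelnyuk, 2022), so bad news is conclusive and good news is inflated. Part (iv) says the opposite of a very wishful receiver. Each announcement is an essentially conclusive \emph{lower bound} on the state, and none rules out the best state.

\subsection{An exact solution at every degree of wishfulness}

Fix $\rho>0$, $\alpha\in(0,1)$ and $\Omega=\{1,\dots,n\}$. Let
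\[
u(a,j)=\bar u(a,j)+\rho^{-1}\ln S_{aj},
\]
where $\bar u$ is arbitrary and the $S_{aj}$ are independent positive stable variables with $\E e^{-tS}=e^{-t^\alpha}$. The sender's uncertainty about $u$ vanishes as $\alpha\to1$. Assume one of the following:
\begin{enumerate}[(a)]
\item $A=\{0,1\}$ and $v(a)=a$, with no further restriction on $\xi$;
\item the $\xi_a$ are i.i.d.\ Gumbel with scale $1/\rho$, with no restriction on $A$ or $v$.
\end{enumerate}
In case (b), each total shock $\rho^{-1}\ln S_{aj}+\xi_a$ is Gumbel with scale $1/(\alpha\rho)$. Define
\[
c_j=\sum_ae^{\alpha\rho\bar u(a,j)},\qquad
r_j=\frac1{c_j}\sum_av(a)e^{\alpha\rho\bar u(a,j)},\qquad
y(\mu)=\frac{\sum_jc_jr_j\mu_j^\alpha}{\sum_jc_j\mu_j^\alpha}.
\]
We show in Appendix~\ref{app:exact} that $V(\mu,\rho)=G(y(\mu))$ for a continuously differentiable $G$ with $G'>0$, and that $G(y)=y$ in case (b). In the aggregate, the receiver thus underinfers as in Grether (1980).

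Suppose that $r_1<\dots<r_n$. Let $P\in\R^n$ be a vector of shadow values of the states, with $P_j\ge G(r_j)$. For $y\in[r_1,r_n)$, put
\[
H(y)=\sum_{j:\,r_j>y}\big[c_j(r_j-y)\big]^{\frac1{1-\alpha}}\big[P_j-G(y)\big]^{-\frac{\alpha}{1-\alpha}} .
\]
Put $T_n(P)=G(r_n)$ and, for $k<n$,
\begin{equation}\label{eq:T}
T_k(P)=\max_{y\in[r_k,r_n)}\Big\{G(y)-\big[c_k(y-r_k)\big]^{1/\alpha}H(y)^{1-1/\alpha}\Big\}.
\end{equation}
Note that $T_k(P)\ge G(r_k)$ and that it depends only on $P_{k+1},\dots,P_n$. Finally, for $y\in[r_k,r_n)$, let $\mu^{k,y}$ be the posterior on $\{k\}\cup\{j:r_j>y\}$ with
\begin{equation}\label{eq:post}
\frac{\mu^{k,y}_j}{\mu^{k,y}_k}=\Big[\frac{c_k(y-r_k)}{H(y)}\Big]^{1/\alpha}\Big[\frac{c_j(r_j-y)}{P_j-G(y)}\Big]^{\frac1{1-\alpha}}\qquad\text{for } r_j>y .
\end{equation}

\begin{theorem}[Exact solution]\label{thm:exact}
For every full-support prior:
\begin{enumerate}[(i)]
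\item $V^*(\rho)=\min\{P\cdot\mu_0: P_k\ge T_k(P)\text{ for all }k\}$.
\item Let $P$ be a minimizer. Every posterior in the support of an optimal policy either reveals state $n$ or equals some $\mu^{k,y}$, where $P_k=T_k(P)$ and $y>r_k$ solves \eqref{eq:T}.
\item The backward recursion $P_k=T_k(P)$, $k=n,\dots,1$, yields $n$ such posteriors. Splitting the prior among them is optimal whenever the prior lies in their convex hull.
\end{enumerate}
\end{theorem}
\begin{proof} See Appendix~\ref{app:exact}. \end{proof}

Each inconclusive message says: ``the state is $k$, unless it is better than $y$.'' In this family, bad news is never conclusive, however low the receiver's wishfulness and however close $\alpha$ is to one.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Alonso, R. and C\^amara, O. (2016). Bayesian persuasion with heterogeneous priors. \emph{Journal of Economic Theory}, 165.
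\item Augias, V. and Barreto, D. M. A. (2020). Persuading a wishful thinker. arXiv:2011.13846, revised version.
\item Bryc, W. (1990). Large deviations by the asymptotic value method. In \emph{Diffusion Processes and Related Problems in Analysis, I}. Birkh\"auser.
\item Burgh, J. and Melo, E. (2023). Wishful thinking is risky thinking. arXiv:2307.02422.
\item Candogan, O. and Strack, P. (2023). Optimal disclosure of information to privately informed agents. \emph{Theoretical Economics}, 18.
\item Caplin, A. and Leahy, J. (2019). Wishful thinking. NBER Working Paper 25707.
\item Cardell, N. S. (1997). Variance components structures for the extreme-value and logistic distributions with application to models of heterogeneity. \emph{Econometric Theory}, 13.
\item de Clippel, G. and Zhang, X. (2022). Non-Bayesian persuasion. \emph{Journal of Political Economy}, 130.
\item Dominiak, A., Kovach, M. and Tserenjigmid, G. (2023). Inertial updating. arXiv:2303.06336.
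\item Dupuis, P. and Ellis, R. S. (1997). \emph{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley.
\item Dworczak, P. and Kolotilin, A. (2024). The persuasion duality. \emph{Theoretical Economics}, 19.
\item Feng, Y., Ho, C.-J., Tang, W. and Wei, T. (2026). Less rational, more transparent: Censorship as (robustly) optimal disclosure. arXiv:2611.29456.
\item Gitmez, A. A. and Molavi, P. (2022). Informational autocrats, diverse societies. arXiv:2203.12698.
\item Grether, D. M. (1980). Bayes rule as a descriptive model: The representativeness heuristic. \emph{Quarterly Journal of Economics}, 95.
\item Guo, Y. and Shmaya, E. (2019). The interval structure of optimal disclosure. \emph{Econometrica}, 87.
\item Hartline, J. D. and Roughgarden, T. (2008). Optimal mechanism design and money burning. \emph{Proceedings of STOC}.
\item Kamenica, E. and Gentzkow, M. (2011). Bayesian persuasion. \emph{American Economic Review}, 101.
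\item Kolotilin, A., Corrao, R. and Wolitzky, A. (2025). Persuasion and matching: Optimal productive transport. \emph{Journal of Political Economy}, 133.
\item Kolotilin, A., Mylovanov, T. and Zapechelnyuk, A. (2022). Censorship as optimal persuasion. \emph{Theoretical Economics}, 17.
\item Kolotilin, A., Mylovanov, T., Zapechelnyuk, A. and Li, M. (2017). Persuasion of a privately informed receiver. \emph{Econometrica}, 85.
\item Rochet, J.-C. (1987). A necessary and sufficient condition for rationalizability in a quasi-linear context. \emph{Journal of Mathematical Economics}, 16.
\end{list}}

\clearpage
\appendix
\begin{center}\LARGE\textbf{Mathematical Appendix}\end{center}

\section{Preliminaries}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
Clearly $h(\omega)-\Lambda_x(h)\le x(\omega)$. For $h=-Kd(\cdot,\omega)$, the left side is $\min_{\omega'}\{x(\omega')+Kd(\omega,\omega')\}$. By lower semicontinuity this tends to $x(\omega)$ as $K\to\infty$, which proves the formula. It is also clear that $\Lambda_x$ preserves maxima.

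Conversely, let $\Lambda$ preserve maxima and define $x(\omega)=\sup_g\{g(\omega)-\Lambda(g)\}$. Then $x$ is lower semicontinuous and nonnegative, and $h-x\le\Lambda(h)$. Suppose that $h-x<c$ everywhere. For each $\omega$ there is then a $g$ with $\Lambda(g)=0$ and $g(\omega)>h(\omega)-c$. By compactness, $h-c\le g_1\vee\dots\vee g_M$ for finitely many such functions, so $\Lambda(h)\le c$. Thus $\Lambda(h)=\max(h-x)$. Taking $h=0$ gives $\min x=0$.
\end{proof}

\begin{lemma}\label{lem:psi}
The function $\Psi$ is continuously differentiable with bounded gradient, and is unchanged when a constant is added to all coordinates. If $z\in\R^A$ is not constant and $z_a$ is a nondecreasing function of $v(a)$, then $\nabla\Psi(L)\cdot z>0$ for all $L$.
\end{lemma}
\begin{proof}
Invariance is immediate. Smoothness follows from $\Psi(L)=\int v(\arg\max_a t_a)f(t-L)\,\dd t$. Now replace $L$ by $L+sz$ for a small $s>0$. Barring ties, a receiver who switches moves to an action with strictly higher $z$, and hence strictly higher $v$. Take $a,a'$ with $z_a<z_{a'}$, and a value of $\xi$ at which they tie and beat all other actions. Near that value, the receivers who switch fill a slab of width proportional to $s$, on which $f$ is bounded away from zero. So $\Psi$ rises by at least a positive constant times $s$.
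\end{proof}

\begin{lemma}\label{lem:noise}
Let $(h_i)$ be a finite or countable family in $C(\Omega)$ that separates states. Let $(\zeta_i)$ be independent and atomless, with $\sum_i|\zeta_i|\,\|h_i\|_\infty<\infty$. For any fixed $\bar u\in C(A\times\Omega)$, the distribution of $\bar u+\sum_i\zeta_ih_i$ belongs to $\cT$.
\end{lemma}
\begin{proof}
Fix $x$, $a$ and all the coefficients except $\zeta_i$. The maximum of $u(a,\cdot)-x$ is convex in $\zeta_i$, and each maximizer $\omega$ gives a subgradient $h_i(\omega)$. Outside a countable set of values of $\zeta_i$, all maximizers therefore share the same value of $h_i$. Almost surely this holds for all $i$, so the maximizer is unique.
\end{proof}

Such noise can be made uniformly small. Take $h_i=d(\cdot,\omega_i)$ for a dense sequence $(\omega_i)$, and $\zeta_i$ uniform on $[0,2^{-i}\delta]$.

\paragraph{Duality.}
Let $\Omega$ be finite. Then $V^*(\rho)$ is the concave envelope of $V(\cdot,\rho)$ at $\mu_0$ (Kamenica and Gentzkow, 2011). Since $\mu_0$ is interior, the envelope has a supporting hyperplane there, so
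\begin{equation}\label{eq:dual}
V^*(\rho)=\min\{P\cdot\mu_0: P\cdot\mu\ge V(\mu,\rho)\text{ for all }\mu\}.
\end{equation}
Given a minimizer $P$, a \emph{contact posterior} is one with $P\cdot\mu=V(\mu,\rho)$. A policy is optimal if and only if it is supported on contact posteriors.

\section{Proof of Proposition~\ref{prop:phi}}\label{app:phi}

Let $n=|\Omega|$, fix $\delta\in(0,1/n)$, and let $M$ be the maximum of $\phi$ on $[0,1/\delta]$. Take a posterior $\mu$ and a state $k$ with $\mu_k\ge\delta$. Define $\mu^k$ by $\mu^k_j=\min\{\mu_j,\delta\}$ for $j\ne k$, with the remaining mass on $k$. Then $\mu^k_k\ge1-n\delta$.

In each coordinate, $\mu$ and $\mu^k$ either agree or are both at least $\delta$. In the second case, both cost terms lie in $[0,M]$ for every $\eta$. The value of each action therefore differs by at most $nM/\rho$ between $\mu$ and $\mu^k$. By Lemma~\ref{lem:psi}, the sender's payoffs differ by $O(M/\rho)$.

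Given a policy $\pi$, replace each posterior $\mu$ by the posteriors $\mu^k$ with weights $\mu_k$, over those $k$ with $\mu_k\ge\delta$. The resulting measure has mass at least $1-n\delta$ and uses at most $\mu_0(j)+\delta$ of each state $j$. Scale it by $(1+\delta/\min_j\mu_0(j))^{-1}$ and reveal the unused mass of each state. This gives a policy that loses $O(\delta)+O(M/\rho)$, uniformly in $\pi$. Choose $\delta$ small, then $\rho$ large. \qed

\section{Proof of Theorem~\ref{thm:screen}}\label{app:screen}

\paragraph{Necessity in (i).}
Let $Q$ be a limit. Its first marginal is $\mu_0$. For all $h,g$,
\[
0\le\Lambda_{\mu,\rho}(h\vee g)-\Lambda_{\mu,\rho}(h)\vee\Lambda_{\mu,\rho}(g)\le\frac{\ln2}{\rho}.
\]
Given the posterior $\mu$, the true state has distribution $\mu$, so $\E\,e^{\rho(h(\omega)-\Lambda_{\mu,\rho}(h))}=1$. Markov's inequality gives, for $\delta>0$,
\[
Q_{\pi,\rho}\{h(\omega)-\Lambda(h)>\delta\}\le e^{-\rho\delta}.
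\]
By the portmanteau theorem, the open sets $\{\Lambda(h\vee g)-\Lambda(h)\vee\Lambda(g)>\delta\}$ and $\{h(\omega)-\Lambda(h)>\delta\}$ are $Q$-null. Let $h,g,\delta$ range over countable dense sets. Lemma~\ref{lem:rep} then gives $Q(\Gamma)=1$.

\paragraph{Sufficiency in (i).}
Let $Q(\Gamma)=1$, with first marginal $\mu_0$. Fix $\varepsilon>0$ and a finite set $\mathcal H$ of $K$-Lipschitz functions. Partition $\cX$ into finitely many Borel cells, on each of which $\Lambda_x(h)$ varies by at most $\varepsilon$ for every $h\in\mathcal H$. Number the cells of positive probability $i=1,\dots,M$. Pick $x^i$ in cell $i$, and let $q(i\,|\,\omega)$ be the conditional probability of that cell under $Q$. Since $Q(\Gamma)=1$, for $h\in\mathcal H$,
\begin{equation}\label{eq:cell}
h(\omega)\le\Lambda_{x^i}(h)+\varepsilon\quad\text{for $\mu_0$-almost every $\omega$ with }q(i\,|\,\omega)>0 .
\end{equation}
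The function $\hat x^i(\omega)=\min_{\omega'}\{x^i(\omega')+Kd(\omega,\omega')\}$ is continuous and nonnegative. Because each $h\in\mathcal H$ is $K$-Lipschitz, $\max(h-\hat x^i)=\Lambda_{x^i}(h)$.

In state $\omega$, send message $i$ with probability
\[
q_\rho(i\,|\,\omega)=\frac{q(i\,|\,\omega)+\rho^{-1}e^{-\rho\hat x^i(\omega)}}{Z_\rho(\omega)},
\]
where the normalizing factor $Z_\rho$ lies in $[1,1+M/\rho]$. The distribution of $(\omega,i)$ converges in total variation to its distribution under $Q$. In particular, each message has a positive limiting probability. By \eqref{eq:cell}, for $\rho\ge1$ and $h\in\mathcal H$,
\[
\frac1{\rho+M}\int e^{\rho(h-\hat x^i)}\,\dd\mu_0\ \le\ \int e^{\rho h}\,q_\rho(i\,|\,\cdot)\,\dd\mu_0\ \le\ 2e^{\rho(\Lambda_{x^i}(h)+\varepsilon)} .
\]
Since $\mu_0$ has full support and $h-\hat x^i$ is continuous, $\rho^{-1}$ times the logarithm of the left side tends to $\Lambda_{x^i}(h)$. So for large $\rho$, the posterior $\mu^i$ after message $i$ satisfies $|\Lambda_{\mu^i,\rho}(h)-\Lambda_{x^i}(h)|\le2\varepsilon$ on $\mathcal H$.

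We can therefore couple this policy with $Q$ so that, with probability tending to one, the states coincide and the valuations differ by at most $3\varepsilon$ on $\mathcal H$. Let $\varepsilon\to0$, and let $\mathcal H$ increase to a countable set of Lipschitz functions that is dense in $C(\Omega)$. A diagonal argument gives the required policies.

\paragraph{Part (ii).}
The function $w$ is upper semicontinuous because $\Gamma$ is compact. For lower semicontinuity, take $x\in X(\omega)$ and $\omega_l\to\omega$. The valuations $h\mapsto\Lambda_x(h)\vee h(\omega_l)$ are price lists in which $\omega_l$ is free, and they converge to $\Lambda_x$. Hence $w$ is continuous, and $X(\cdot)$ has a closed graph and a Borel selection.

A policy yields $\int W\,\dd Q_{\pi,\rho}$. By compactness and necessity in (i), $\limsup V^*(\rho)\le\int w\,\dd\mu_0$. Sufficiency, applied to a selection from $X(\cdot)$, gives $\liminf V^*(\rho)\ge\int w\,\dd\mu_0$. A limit point $Q$ of asymptotically optimal policies has $\int(w-W)\,\dd Q=0$. The integrand is nonnegative on $\Gamma$, so it vanishes almost surely. \qed

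\section{Proof of Theorem~\ref{thm:reveal}}\label{app:reveal}

\paragraph{Part (i).}
Draw $\mu$ from $\pi_\rho$, and then $\omega$ and $\omega'$ independently from $\mu$. Both $(\omega,\Lambda_{\mu,\rho})$ and $(\omega',\Lambda_{\mu,\rho})$ have distribution $Q_{\pi_\rho,\rho}$. By Theorem~\ref{thm:screen}, in any limit distribution of the triple, the valuation lies in $X(\omega)\cap X(\omega')$ almost surely. Both states have marginal $\mu_0$, so separation gives $\omega=\omega'$ almost surely. Hence $\E\,d(\omega,\omega')\to0$.

\paragraph{Part (ii).}
Fix disjoint nonempty closed sets $B,B'\subset\Omega$. For $U\in C(\cX)$, let $X_U(\omega)$ be the solution set of \eqref{eq:w} with objective $U$, and put
\[
N(U)=\{\omega\in B: X_U(\omega)\cap X_U(\omega')\ne\emptyset\text{ for some }\omega'\in B'\}.
\]
Write $W_\tau$ for the objective generated by $\tau$. We show that for each $\delta>0$, the set $\mathcal O=\{\tau\in\cT:\mu_0(N(W_\tau))<\delta\}$ is open and dense.

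\emph{Step 1: openness.} The value of \eqref{eq:w} is $1$-Lipschitz in $U$. It is continuous in $\omega$ by the argument in Appendix~\ref{app:screen}. By compactness of $B'$ and $\cX$, the set $\{(U,\omega):\omega\in N(U)\}$ is therefore closed. By Fatou's lemma, $U\mapsto\mu_0(N(U))$ is upper semicontinuous. Since $\tau\mapsto W_\tau$ is continuous from total variation to the uniform norm, $\mathcal O$ is open.

\emph{Step 2: an auxiliary type.} Fix $\tau\in\cT$ and write $W=W_\tau$. Take a continuous $b\colon\Omega\to[0,1]$ equal to $0$ on $B$ and to $1$ on $B'$. Let $A^+=\arg\max v$. Define $u^\circ(a,\cdot)=b$ for $a\in A^+$, and $u^\circ(a,\cdot)=1-b$ otherwise. This type generates the objective
\[
W^\circ(x)=\psi\big(\Lambda_x(b)-\Lambda_x(1-b)\big),\qquad\psi(t)=\Psi(t\mathbf 1_{A^+}),
\]
and $\psi'>0$ by Lemma~\ref{lem:psi}.

Let $x$ have free states $\omega\in B$ and $\omega'\in B'$. For $|s|\le1$, put $x^s=x+sb$ if $s\ge0$, and $x^s=x+|s|(1-b)$ if $s\le0$. State $\omega$ stays free for $s\ge0$, and $\omega'$ stays free for $s\le0$. The pair $(\Lambda_{x^s}(b),\Lambda_{x^s}(1-b))$ equals $(1-s,1)$ in the first case and $(1,1+s)$ in the second. Hence
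\begin{equation}\label{eq:test}
W^\circ(x^s)=\psi(-s).
\end{equation}
In both cases $x^s$ equals $x+sb$ up to a constant, which does not affect $\Psi$. When $u(a,\cdot)-x$ has a unique maximizer, the $1$-Lipschitz function $s\mapsto\max(u(a,\cdot)-x-sb)$ is differentiable at $0$, by the envelope theorem. Since $\tau\in\cT$, dominated convergence shows that $s\mapsto W(x^s)$ has a two-sided derivative $D(x)$ at $0$.

\emph{Step 3: the sets $N(W+\varepsilon W^\circ)$, $\varepsilon>0$, are pairwise disjoint.} Suppose that $\omega$ belongs to these sets for both $\varepsilon<\tilde\varepsilon$, with shared optimal lists $x$ and $\tilde x$ respectively. Both lists make $\omega$ and some state of $B'$ free, so $W^\circ(x)=W^\circ(\tilde x)=\psi(0)$. Optimality of $\tilde x$ then gives $W(\tilde x)\ge W(x)$. Thus $\tilde x$ is also optimal at $\omega$ for the weight $\varepsilon$. Deviating to $\tilde x^s$ with $s>0$ and using \eqref{eq:test} gives
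\[
D(\tilde x)\le\varepsilon\psi'(0).
\]
But $\tilde x$ is optimal at a state of $B'$ for the weight $\tilde\varepsilon$. Deviating to $s<0$ gives $D(\tilde x)\ge\tilde\varepsilon\psi'(0)$, a contradiction.

\emph{Step 4: density.} By Step 3, $\mu_0(N(W+\varepsilon W^\circ))=0$ for all but countably many $\varepsilon$. Pick such an $\varepsilon$, as small as we like. Add to $u^\circ$ the noise of Lemma~\ref{lem:noise}, obtaining $\tau'\in\cT$ with $W_{\tau'}$ uniformly close to $W^\circ$. By Step 1, $\mu_0(N(W+\varepsilon W_{\tau'}))<\delta$ if the noise is small enough. So $(\tau+\varepsilon\tau')/(1+\varepsilon)$ lies in $\mathcal O$ and is within $\varepsilon$ of $\tau$.

\emph{Step 5: conclusion.} Countably many products $B\times B'$ cover all pairs of distinct states. Intersect the corresponding sets $\mathcal O$ over these products and over $\delta=1,\frac12,\frac13,\dots$. By Baire's theorem, the result is a dense $G_\delta$. For $\tau$ in it, the union of the sets $N(W_\tau)$ is null, and the sets $X(\omega)$ are pairwise disjoint outside that union. If $\Omega$ is finite, take singletons $B,B'$ and $\delta=\min_j\mu_0(j)$. The separating distributions are then exactly a finite intersection of sets $\mathcal O$.

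\paragraph{Part (iii).}
Lemma~\ref{lem:noise} gives $\tau\in\cT$. Let $x(\omega)=0$, and let $x'$ be infinite below $\omega$ and equal to $x$ elsewhere. For a given $\zeta$, put $L_a=\Lambda_x(u(a,\cdot))$, $L'_a=\Lambda_{x'}(u(a,\cdot))$ and $z_a=L'_a-L_a\le0$.

Suppose that $a<a'$ and $z_{a'}<0$. Then $L_{a'}$ is attained at some $\omega_1<\omega$, while $L'_a$ is attained at some $\omega_2\ge\omega$. By strictly increasing differences,
\begin{align*}
L_a+L'_{a'}&\ge u(a,\omega_1)+u(a',\omega_2)-x(\omega_1)-x(\omega_2)\\
&>u(a',\omega_1)+u(a,\omega_2)-x(\omega_1)-x(\omega_2)=L_{a'}+L'_a .
\end{align*}
So $z_a<z_{a'}$. It follows that $z$ is always nondecreasing, and is strictly increasing when all its coordinates are negative. If $x$ is finite at some state below $\omega$, all coordinates are negative once $\zeta$ is sufficiently negative. Lemma~\ref{lem:psi} then gives $W(x')>W(x)$. Hence every $x\in X(\omega)$ is infinite below $\omega$, which implies separation.

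Finally, let $\omega<\bar\omega=\max\Omega$. Start from the list that rules out every state but $\omega$, and make $\bar\omega$ free. This adds $(u(a,\bar\omega)-u(a,\omega))^+$ to the value of action $a$. That amount is nondecreasing in $a$, and is not constant for large $\zeta$. By Lemma~\ref{lem:psi}, the sender strictly gains. \qed

\section{Proof of Corollary~\ref{cor:linear}}\label{app:linear}

Let $W(\Lambda)$ now be the probability that action $1$ is weakly preferred under $\Lambda$. The proofs of Theorem~\ref{thm:screen} and Theorem~\ref{thm:reveal}(i) need only that $W$ be bounded, measurable, and continuous at each point of $\cX$. Continuity holds if ties have probability zero at every price list.

Fix $x$, and let $\ell(t)=\max_\omega\{t\omega-x(\omega)\}$, which is convex. If $\gamma=0$, the advantage of action $1$ is $\ell(1)-\theta$. If $\gamma=1$, actions $1$ and $0$ pay $(1-\theta)\omega$ and $\theta(1-\omega)$, so the advantage is $\ell(1-\theta)-\ell(-\theta)-\theta$. Both expressions are strictly decreasing in $\theta$, so ties have probability zero.

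Let $\omega$ be free and $\gamma=1$. Action $1$ is worth at most $1-\theta$, and action $0$ at least $\theta(1-\omega)$. So action $1$ requires $\theta\le1/(2-\omega)$. The list in the statement attains this bound, and it also persuades almost every type with $\gamma=0$. Thus $w(\omega)=1-p+pF(1/(2-\omega))$. If $p>0$, then $w$ is strictly increasing, which implies separation.

Suppose that policies which pool one interval were asymptotically optimal. They would converge to full disclosure, so the length and the probability of that interval would vanish. Their payoff would then tend to $\int F\,\dd\mu_0$. This is less than $\int w\,\dd\mu_0$, since $\omega<1/(2-\omega)$ for $\omega<1$. \qed

\section{Proof of Theorem~\ref{thm:reverse}}\label{app:reverse}

\subsection{Smoothness}

For finite $\Omega$, the topology of $\cX$ is that of $[0,\infty]^n$. For $x\in(-\infty,\infty]^n$ with some finite coordinate, put
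\[
L^\rho_a(u,x)=\frac1\rho\ln\sum_je^{\rho(u(a,j)-x_j)},\qquad L^\infty_a(u,x)=\max_j\{u(a,j)-x_j\},
\]
and $W_\rho(x)=\int\Psi(L^\rho(u,x))\,\tau(\dd u)$. Then $W_\infty$ extends $W$, and each $W_\rho$ is unchanged when a constant is added to $x$. We have $V(\mu,\rho)=W_\rho(x^\mu)$, where $x^\mu\in\cX$ is given by
\[
x^\mu_j=\frac1\rho\ln\frac{\max_i\mu_i}{\mu_j}.
\]
Since $0\le L^\rho_a-L^\infty_a\le(\ln n)/\rho$, we have $W_\rho=W+O(1/\rho)$ uniformly. Differentiating under the integral,
\begin{equation}\label{eq:m}
m^\rho_j(x):=-\frac{\partial W_\rho}{\partial x_j}(x)=\int\sum_a\frac{\partial\Psi}{\partial L_a}\big(L^\rho(u,x)\big)\,\eta^\rho_a(j)\,\tau(\dd u).
\end{equation}
Here $\eta^\rho_a$ is the probability vector proportional to $e^{\rho(u(a,\cdot)-x)}$, and $\eta_a^\infty$ is the point mass at the almost surely unique maximizer of $u(a,\cdot)-x$. Both sides are zero if $x_j=\infty$. By dominated convergence, $m^\rho_j(x)$ is jointly continuous on $[1,\infty]\times\cX$, and $m^\infty_j=m_j$.

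Invariance gives $\sum_jm_j=0$. The first-order conditions of \eqref{eq:w} give, for $x\in X(k)$ and $j\ne k$,
\begin{equation}\label{eq:kkt}
m_j(x)\ge0,\quad\text{with equality if }x_j>0 .
\end{equation}
If $x\in X(k)$, $j\neq k$ and $x_j=0$, then $w(j)\ge W(x)=w(k)$. Equality would put $x$ in $X(j)$. Separation therefore gives
\begin{equation}\label{eq:free}
x\in X(k),\ j\ne k,\ x_j=0\quad\Longrightarrow\quad w(j)>w(k).
\end{equation}

\subsection{The proof}

Let $P=P^\rho$ solve \eqref{eq:dual}, and put $t=(\ln\rho)/\rho$. The vectors $P^\rho$ are bounded, because $P_j\ge\min v$ and $P\cdot\mu_0\le\max v$.

\paragraph{Step 1: shadow values.}
Take $x\in X(k)$, and let $e_k$ be the $k$th unit vector. The posterior proportional to $e^{-\rho(x-te_k)}$ puts mass at most $n/\rho$ outside $k$. Feasibility in \eqref{eq:dual} gives
\[
P_k\ge W(x-te_k)-O(1/\rho)=w(k)-t\sum_{j\ne k}m_j(x)+o(t).
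\]
Choosing the best $x$, we get
\begin{equation}\label{eq:lower}
P_k\ge w(k)-t\kappa(k)+o(t).
\end{equation}
Since $P\cdot\mu_0\to w\cdot\mu_0$ by Theorem~\ref{thm:screen}, it follows that $P\to w$.

\paragraph{Step 2: contact posteriors.}
Take any sequence of contact posteriors, and a subsequence along which $\mu\to\bar\mu$ and $x^\mu\to x$. Then $W(x)=w\cdot\bar\mu$. If $\bar\mu_k>0$, then $x_k=0$, so $W(x)\le w(k)$. Hence $x\in X(k)$ for every $k$ in the support of $\bar\mu$. By separation, that support is a single state.

Thus, uniformly over the contact posteriors that announce $k$, we have $\mu_k\to1$ and $V(\mu,\rho)\to w(k)$, and $x^\mu$ approaches $X(k)$. By Bayes plausibility, the probability of announcing $k$ tends to $\mu_0(k)$. Note also that
\begin{equation}\label{eq:sigma}
\mu_0(j)\,\sigma_\rho(k\,|\,j)=\int_{\{\mu\text{ announces }k\}}\mu_j\,\pi_\rho(\dd\mu).
\end{equation}

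\paragraph{Step 3: part (i).}
If $w(j)\le w(k)$, then \eqref{eq:free} and compactness show that $x_j$ is bounded away from zero on $X(k)$. Since $\mu_j\le e^{-\rho x^\mu_j}$, the claim follows from Step 2 and \eqref{eq:sigma}.

\paragraph{Step 4: part (ii).}
Let $\mu$ be a contact posterior. Multiply $\mu_j$ by $e^s$ to obtain a vector $\nu$ with total mass $|\nu|$. The quantity $P\cdot\nu-|\nu|\,V(\nu/|\nu|,\rho)$ is nonnegative and vanishes at $s=0$. Its derivative there is zero, which gives
\begin{equation}\label{eq:foc}
\rho\,\mu_j\,\big(P_j-V(\mu,\rho)\big)=m^\rho_j(x^\mu).
\end{equation}
Let $w(j)>w(k)$. Along any sequence of contact posteriors that announce $k$ and have $x^\mu\to x$, we obtain
\begin{equation}\label{eq:rate}
\rho\,\mu_j\to\frac{m_j(x)}{w(j)-w(k)}.
\end{equation}
Compactness of $\cX$, Step 2 and \eqref{eq:sigma} give (ii). Together with Step 3, this also shows that $1-\mu_k=O(1/\rho)$ at these posteriors.

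\paragraph{Step 5: part (iii).}
Take contact posteriors that announce $k$, and a subsequence with $x^\mu\to x\in X(k)$. Let $J=\{j\ne k:m_j(x)>0\}$. For $j\in J$, \eqref{eq:kkt} and \eqref{eq:free} give $x_j=0$ and $w(j)>w(k)$. By \eqref{eq:rate}, $\rho\mu_j$ has a positive limit, so $x^\mu_j=t+O(1/\rho)$.

Set the coordinates of $x^\mu$ in $J$ to zero. This gives lists $\tilde x\to x$ in which $k$ is free. By the mean value theorem and continuity of the $m_j$,
\[
P_k=W(x^\mu)+O(1/\rho)=W(\tilde x)-t\sum_{j\in J}m_j(x)+o(t)\le w(k)-t\kappa(k)+o(t).
\]
Every sequence has such a subsequence, so \eqref{eq:lower} holds with equality. Since $V^*(\rho)=P\cdot\mu_0$, this proves (iii).

\paragraph{Step 6: part (iv).}
If $j<k$, then $x_j=\infty$ on $X(k)$ by Theorem~\ref{thm:reveal}(iii). So $x^\mu_j\to\infty$ uniformly over the contact posteriors that announce $k$, and the first claim follows as in Step 3.

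Now let $k<n$, write the states as $\omega_1<\dots<\omega_n$, and take a list with $x_k=0$ and $x_n<\infty$. State $n$ is the unique maximizer of $u(a,\cdot)-x$ exactly when
\[
\zeta>\max_{j<n}\frac{\bar u(a,\omega_j)-\bar u(a,\omega_n)-x_j+x_n}{\omega_n-\omega_j}.
\]
This threshold is finite and strictly decreasing in $a$. So $\eta^\infty_a(n)$ is nondecreasing in $a$, and is not constant with positive probability. By \eqref{eq:m} and Lemma~\ref{lem:psi}, $m_n(x)>0$.

Thus $W$ is strictly decreasing in $x_n\in[0,\infty]$ when $k$ is free. Every $x\in X(k)$ therefore has $x_n=0$ and $m_n(x)>0$, and $w(n)>w(k)$ by \eqref{eq:free}. Since $X(k)$ is compact, (ii) gives the second claim. \qed

\section{Proof of Theorem~\ref{thm:exact}}\label{app:exact}

\paragraph{The sender's payoff.}
Put $R_a=\sum_j\mu_j^\alpha e^{\alpha\rho\bar u(a,j)}$, so that $y(\mu)=\sum_av(a)R_a/\sum_aR_a$. Laplace transforms show that the sums $\sum_j\mu_je^{\rho u(a,j)}$ are distributed as $R_a^{1/\alpha}S_a$, with $S_a$ independent and stable. In case (a), it follows that $V=G(y(\mu))$ with
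\[
G(y)=\E\,\Psi\Big(\frac{\ln S_0}\rho,\ \frac{\ln S_1}\rho+\frac1{\alpha\rho}\ln\frac y{1-y}\Big),
\]
and $G'>0$ by Lemma~\ref{lem:psi}. In case (b), write $\xi_a=-\rho^{-1}\ln E_a$ with $E_a$ standard exponential. Since $\Pr(S_a/E_a\le z)=\E e^{-S_a/z}=e^{-z^{-\alpha}}$, the variables $(E_a/S_a)^\alpha$ are independent standard exponentials. The receiver minimizes $(E_a/S_a)^\alpha/R_a$, so he picks $a$ with probability proportional to $R_a$. Hence $V=y(\mu)$.

\paragraph{The maximum in \eqref{eq:T}.}
Since $P_j\ge G(r_j)$ and $G'>0$, the $j$th term of $H$ is $O(r_j-y)$. So $H$ is continuous and positive on $[r_1,r_n)$, and tends to $0$ at $r_n$. The objective in \eqref{eq:T} thus tends to $-\infty$ at $r_n$, and the maximum is attained. Its right derivative at $r_k$ is $G'(r_k)>0$. Hence $T_k(P)>G(r_k)$ for $k<n$.

\paragraph{Part (i).}
We show that $P$ is feasible in \eqref{eq:dual} if and only if $P_k\ge T_k(P)$ for all $k$. Substituting \eqref{eq:post} gives $y(\mu^{k,y})=y$ and
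\begin{equation}\label{eq:slack}
P\cdot\mu^{k,y}-G(y)=\mu^{k,y}_k\Big(P_k-G(y)+\big[c_k(y-r_k)\big]^{1/\alpha}H(y)^{1-1/\alpha}\Big).
\end{equation}
If $P$ is feasible, degenerate posteriors give $P_j\ge G(r_j)$, and \eqref{eq:slack} gives $P_k\ge T_k(P)$.

Conversely, let $P_k\ge T_k(P)$ for all $k$. The constraint holds at the posterior that reveals $n$. Any other $\mu$ has $y=y(\mu)<r_n$. Write $g=G(y)$ and $H=H(y)$. Then
\begin{align*}
H^{1-\alpha}\Big(\sum_{r_k\le y}\mu_k(g-P_k)^+\Big)^\alpha
&\le H^{1-\alpha}\sum_{r_k\le y}\big(\mu_k(g-P_k)^+\big)^\alpha\\
&\le\sum_{r_k\le y}c_k(y-r_k)\mu_k^\alpha\ =\ \sum_{r_j>y}c_j(r_j-y)\mu_j^\alpha\\
&\le H^{1-\alpha}\Big(\sum_{r_j>y}\mu_j(P_j-g)\Big)^\alpha .
\end{align*}
The first inequality is subadditivity of $z\mapsto z^\alpha$. The second holds term by term because $P_k\ge T_k(P)$. The equality is the definition of $y(\mu)$. The last step is H\"older's inequality. Comparing the two ends gives $P\cdot\mu\ge g$, as required.

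\paragraph{Part (ii).}
Let $\mu$ be a contact posterior that does not reveal $n$. Then $P\cdot\mu=g$ forces equality throughout the chain. It also forces $P_k\le g$ for every $k$ in the support of $\mu$ with $r_k\le y$. Since $P_k>G(r_k)$ for $k<n$, no state in the support has $r_k=y$. As $y$ is a weighted average over the support, some state in it has $r_k<y$.

For each such $k$, equality in the second inequality shows that $\mu_k(g-P_k)>0$, that $P_k=T_k(P)$, and that $y$ solves \eqref{eq:T}. Subadditivity is strict when two terms are positive, so there is exactly one such $k$. Equality in H\"older's inequality makes $\mu_j$ proportional to $[c_j(r_j-y)/(P_j-g)]^{1/(1-\alpha)}$ over all $j$ with $r_j>y$. The condition $y(\mu)=y$ fixes the constant of proportionality, so $\mu=\mu^{k,y}$.

\paragraph{Part (iii).}
The vector $P$ given by the recursion is feasible in \eqref{eq:dual}. For $k<n$, let $y_k$ solve \eqref{eq:T}. By \eqref{eq:slack}, the constraint binds at each $\mu^{k,y_k}$. It also binds at the posterior that reveals $n$. A policy supported on these $n$ posteriors therefore yields $P\cdot\mu_0$, which is an upper bound on the payoff of every policy. \qed

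\end{document}
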